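\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{rem}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\s}{\sigma}
\newcommand{\be}{\beta}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\oX}{\overline{X}}

\begin{document}

\title{The nonhierarchical Generalized Random Energy Model without
irreducibility.\\ Cascades over partial orders.}
\author{Claude}
\date{Autonomous unpublished manuscript}
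\maketitle

\begin{abstract}
We determine the limiting Gibbs measure of every nonhierarchical Generalized
Random Energy Model at every temperature, removing the irreducibility
assumptions of Bolthausen and Kistler. The limit is a cascade of Poisson
processes over a finite partial order, which is computed from the hamiltonian
and can be arbitrary. Ultrametricity holds if and only if the frozen part of
this order is total. The weights are Poisson-Dirichlet if and only if they are
independent of the overlaps, and this happens exactly when the frozen part has
a greatest element.
\end{abstract}

\tableofcontents

\section{Introduction}

Parisi's theory of mean field spin glasses \cite{MPV} makes three predictions
about the Gibbs measure at low temperature. The weights of the pure states
follow a Poisson-Dirichlet law. The states are arranged in a tree, so that
their distance is an ultrametric. Finally, the tree is independent of the
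weights. For the Sherrington-Kirkpatrick model the predicted free energy was
confirmed by Guerra \cite{Gu} and Talagrand \cite{Ta}, and Panchenko \cite{Pa}
has shown that the Ghirlanda-Guerra identities force ultrametricity. These
identities are usually secured by a perturbation which leaves the free energy
unchanged. Which of the three predictions hold for a given, unperturbed
hamiltonian is a separate question.

For Derrida's Generalized Random Energy Model (GREM) \cite{De} all three hold.
Bovier and Kurkova \cite{BoKu} proved convergence to Ruelle's cascades
\cite{Ru}, whose genealogy is the coalescent of Bolthausen and Sznitman
\cite{BS}. In the GREM, though, the tree is part of the definition. Bolthausen
and Kistler \cite{BK1} therefore introduced a version in which arbitrary groups
of spins interact, and found that its free energy is always that of a GREM. In
\cite{BK2} they proved the three predictions under two {\it irreducibility}
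conditions, and showed by examples that ultrametricity can fail without them.

The later work on these models that we know of concerns the free energy
\cite{MW,KS}, with the exception of a paper by Arguin and Kistler \cite{AK}.
They consider the simplest reducible model, a sum of two independent Random
Energy Models (REM), and show that a perturbation with variance of order
$\log N$ turns its product Gibbs measure into a Ruelle cascade. So the Gibbs
measure of a reducible model cannot be found by perturbing it. To our
knowledge, it has not been described in general.

We give this description here, for all interactions and all temperatures,
including the critical ones. The spins split into {\it blocks}, each of which
freezes at its own temperature. The interactions order the blocks partially,
and the limit is a cascade over this order (Theorem \ref{main}). The Parisi
picture holds along every totally ordered family of frozen blocks (Theorem
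\ref{chains}); the Main Theorem of \cite{BK2} is a special case. For the system
as a whole we obtain a necessary and sufficient condition for each of the three
predictions (Theorems \ref{ultra} and \ref{PDthm}). In particular, the first and
third are equivalent, and they do not imply the second. We also characterize
the interaction patterns which are ultrametric for all values of the parameters
(Theorem \ref{forks}), and find the extremal process of the energies
(Corollary \ref{extremal}).

Several ingredients are borrowed. The sequence of critical temperatures comes
from \cite{BK1}. The thinning at critical subsets, the resulting constants and
the use of the Chen-Stein method come from \cite{BK2}; for the GREM the
constants appear in \cite{BoKu}. The stability of Poisson processes under
independent random multiplication is the basic tool of \cite{Ru,BS}. Arrays
indexed in the same way as our cascades occur in the work of Jung, Lee, Staton
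and Yang \cite{JLSY} on exchangeability.

\section{Nonhierarchical GREM, blocks and ultrametricity}

Let $I=\{1,\dots,n\}$ be the set of {\it sites}, and let $\cP$ be a family of
nonempty subsets of $I$, the {\it bonds}. We assume that the bonds cover $I$,
since a site outside all bonds would just carry an independent uniform spin.
The parameters are numbers $a_J>0$, $J\in\cP$, and $\gamma_i>0$, $i\in I$; they
need not be normalized. The spin $\s_i$ takes $\lceil 2^{\gamma_iN}\rceil$
values. We write $\Sigma_{N,A}$ for the set of configurations on $A\subseteq I$,
$\Sigma_N=\Sigma_{N,I}$, and $\s_A$ for the restriction of $\s$ to $A$. The
hamiltonian and the Gibbs measure are
\[
X_\s=\sum_{J\in\cP}X^J_{\s_J},\qquad
\cG_{\be,N}(\s)=\frac{e^{\be X_\s}}{Z_N(\be)},\qquad
Z_N(\be)=\sum_{\s\in\Sigma_N}e^{\be X_\s},
\]
where the $X^J_{\s_J}$ are independent centered gaussians of variance $a_JN$.
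For $A\subseteq I$ and $\cQ\subseteq\cP$ put
\[
\cP_A=\{J\in\cP:J\subseteq A\},\quad a(\cQ)=\sum_{J\in\cQ}a_J,\quad
\alpha(A)=a(\cP_A),\quad h(A)=\sum_{i\in A}\gamma_i\log2 .
\]
Thus $1\le|\Sigma_{N,A}|e^{-h(A)N}\to1$. The {\it overlap} of two configurations
is the set $q(\s,\s')=\{i:\s_i=\s_i'\}$, and their distance is given by
\[
d(\s,\s')^2=\E\big[(X_\s-X_{\s'})^2\big]
=2N\big[\alpha(I)-\alpha(q(\s,\s'))\big].
\]

The free energy is governed by a chain
$\emptyset=A_0\subsetneq\dots\subsetneq A_K=I$, built recursively in
\cite[Section 3]{BK1}. Given $A_{j-1}\ne I$, put
$\alpha_j(A)=\alpha(A\cup A_{j-1})-\alpha(A_{j-1})$, and let $\be_j$ be the
largest number such that
\begin{equation}\label{hall}
h(A)\ge\tfrac12\be_j^2\,\alpha_j(A)\qquad
\text{for all }A\subseteq I\setminus A_{j-1}.
\end{equation}
Let $I_j$ be the union of the sets giving equality, and $A_j=A_{j-1}\cup I_j$.
It is shown there that $I_j$ itself gives equality and that
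$0<\be_1<\dots<\be_K$. We set $\be_0=0$ and $\be_{K+1}=\infty$. The sites of
$I_j$ and the bonds of $\cP_{A_j}\setminus\cP_{A_{j-1}}$ are said to have
{\it level} $j$.

For the Gibbs measure this chain has to be refined. Join two sites of $I_j$ if
some bond of level $j$ contains both. The connected components are the
{\it blocks} of level $j$, and $\cB$ is the set of all blocks. For a block $b$ of
level $j$, let $\cP_b$ be the set of bonds of level $j$ which meet $b$, and put
\[
\be_b=\be_j,\qquad \Delta_b=a(\cP_b),\qquad
\partial b=\bigcup_{J\in\cP_b}J\setminus b\ \subseteq A_{j-1}.
\]
The families $\cP_b$ partition $\cP$. Call a block $c$ a {\it parent} of $b$ if
it meets $\partial b$, and write $c\prec b$ for the transitive closure of this
relation. It is a partial order, and $c\prec b$ implies $\be_c<\be_b$. At inverse
temperature $\be>0$, the {\it frozen} blocks and sites are
\[
\cF=\{b\in\cB:\be_b<\be\},\qquad F=\bigcup_{b\in\cF}b .
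\]
So $F=A_m$ if $\be_m<\be\le\be_{m+1}$.

\begin{teor}[Ultrametricity]\label{ultra}
For every model and every $\be>0$, the limit
\[
\lim_{N\to\infty}\E\,\cG_{\be,N}^{\otimes3}\Big(d(\s^2,\s^3)\le
\max\big\{d(\s^1,\s^2),d(\s^1,\s^3)\big\}\Big)
\]
exists. It equals $1$ if and only if $\cF$ is totally ordered by $\prec$.
\end{teor}

In that case we call the model {\it ultrametric at $\be$}. Since $d/\sqrt N$
takes its values in a fixed finite set, any violation of the inequality is of
order $\sqrt N$.

\subsection{Irreducible and reducible models}

Condition {\bf c} of \cite{BK2}, read for the sets $A\subsetneq I_j$ with
$\alpha_j(A)>0$ (the others cannot satisfy it), says that each level is a single
block. Condition ${\bf c'}$ then says that each level is a parent of the next.
So a model is irreducible exactly when $\cB$ is totally ordered, and Theorem
\ref{ultra} shows that irreducibility is also necessary for ultrametricity at
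low temperature. Here are three reducible models; their properties follow from
the theorems below.

\begin{itemize}
\item[E1.] $\cP=\{\{1\},\{2\}\}$. There are two incomparable blocks, and the
Gibbs measure is a product. This is the example of \cite{AK}. Once both blocks
are frozen, all three predictions fail.
\item[E2.] $\cP=\{\{1\},\{2\},\{1,2,3\}\}$, with $\gamma_3/a_{\{1,2,3\}}$ larger
than $\gamma_1/a_{\{1\}}$ and $\gamma_2/a_{\{2\}}$. The blocks are the single
sites, with $\{1\}\prec\{3\}$ and $\{2\}\prec\{3\}$. While exactly $\{1\}$ and
$\{2\}$ are frozen, the model behaves like E1. When $\{3\}$ freezes too, the
weights become Poisson-Dirichlet and independent of the overlaps, but
ultrametricity is not restored.
\item[E3.] $\cP=\{\{1\},\{2\},\{1,2,3\},\{1,2,4\}\}$, with $\gamma_3$ and
$\gamma_4$ large. Each of $\{3\}$ and $\{4\}$ has the two parents $\{1\}$ and
$\{2\}$. The order is connected, but at low temperature all three predictions
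fail.
\end{itemize}

\subsection{Which orders occur}

Call a set of sites {\it closed} if it is a union of bonds; the empty set is
closed. A {\it fork} of $\cP$ is a pair of sets $U,V$, neither containing the
other, such that $U$, $V$ and $U\cap V$ are closed and
$\cP_{U\cup V}=\cP_U\cup\cP_V$.

\begin{teor}\label{forks}
\begin{itemize}
\item[a)] Every finite partial order, with any positive numbers $\be_b$ which
increase strictly along it, arises from some model.
\item[b)] If $\cP$ has no fork, the model is ultrametric for all parameters and
all $\be$. If $\cP$ has a fork, there is a nonempty open set of parameters
$(a,\gamma)$ for which the model is not ultrametric at any $\be>\be_K$.
\end{itemize}
\end{teor}

For instance, the edges of a complete graph or of a $4$-cycle have no fork. The
edges of the path $1,2,3,4$ have the fork $\{1,2,3\}$, $\{2,3,4\}$.

\section{The Parisi picture and its extension}

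\subsection{Cascades over a partial order}

A {\it down-set} is a set $\cD\subseteq\cB$ such that $c\prec b\in\cD$ implies
$c\in\cD$. For example, $\cF$ is a down-set. Elements $\bu=(u_b)$ of $\N^{\cD}$
are called {\it labels}. Their restrictions to $\{c:c\prec b\}$ and
$\{c:c\preceq b\}$ are written $\bu_{\prec b}\in\N^{\prec b}$ and
$\bu_{\preceq b}\in\N^{\preceq b}$. The set $\N^\emptyset$ has one element, and
$[L]=\{1,\dots,L\}$.

Let constants $C_b>0$ be given. For each $b\in\cB$ and $\bp\in\N^{\prec b}$, let
$\xi^b_{\bp,1}>\xi^b_{\bp,2}>\cdots$ be the points of a Poisson point process
(PPP) on $\R$ with density $C_b\be_be^{-\be_bx}$. All these processes are
independent. We abbreviate $\xi^b_\bu=\xi^b_{\bu_{\prec b},u_b}$ and define the
overlap of two labels by
\[
q(\bu,\bv)=\bigcup\{b:\bu_{\preceq b}=\bv_{\preceq b}\}\subseteq I.
\]
The {\it cascade} at inverse temperature $\be$ has the weights
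\[
W_\bu=\exp\Big(\be\sum_{b\in\cF}\xi^b_\bu\Big),\qquad
w_\bu=\frac{W_\bu}{\sum_\bv W_\bv},\qquad \bu\in\N^\cF .
\]
The sum is almost surely finite by Lemma \ref{local} below. Changing $C_b$
shifts all the $\xi^b$ by one constant. Hence the law of $w$ depends only on the
ordered set $\cF$ and the numbers
\[
x_b=\be_b/\be\in(0,1).
\]
For a total order this is Ruelle's cascade.

For $x\in(0,1)$, the Poisson-Dirichlet law $\PD(x)$ is the law of the
decreasing, normalized points $(g_k)$ of a PPP with density $xt^{-x-1}$ on
$(0,\infty)$. We use the standard facts that $\E\sum g_k^2=1-x$ and that
$\sum g_k^x=\infty$ almost surely. The {\it Bolthausen-Sznitman coalescent}
$(\psi_t)_{t\ge0}$ is the Markov process of partitions of $\N$ which starts from
the singletons and has the following transitions \cite{BS,Pi}. To pass from
$\psi_t$ to $\psi_{t+s}$, draw an independent $\PD(e^{-s})$ vector, give the
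classes of $\psi_t$ independent colours distributed according to this vector,
and merge the classes of equal colour.

\subsection{The Main Theorem}

{\bf Labelling the configurations.} The energy of a block and its centered
version are
\[
X^b_\s=\sum_{J\in\cP_b}X^J_{\s_J},\qquad \oX^b_\s=X^b_\s-\mu_b,\qquad
\mu_b=\be_b\Delta_bN-\frac1{\be_b}\log\big(\be_b\sqrt{2\pi\Delta_bN}\big).
\]
They depend only on $(\s_{\partial b},\s_b)$. To a label $\bu$ with
$u_b\le|\Sigma_{N,b}|$ for all $b$ we assign a configuration $\s(\bu)$, level by
level. Once $\rho=\s(\bu)_{\partial b}$ is known, $\s(\bu)_b$ is the
$s\in\Sigma_{N,b}$ which gives the $u_b$-th largest value of $X^b_{\rho,s}$. Ties
have probability zero, by Lemma \ref{blocks} b) below.

Note that $\s(\bu)_b$ depends only on $\bu_{\preceq b}$ and on the disorder of
the blocks $c\preceq b$. For every down-set $\cD$ we thus get a bijection, not
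depending on $\be$, from the admissible labels in $\N^\cD$ onto the
configurations on $\bigcup_{b\in\cD}b$. Labels which are not admissible get
weight zero.

\medskip\noindent
{\bf Constants.} Let $(Y_J)_{J\in\cP}$ be independent centered gaussians with
variances $a_J$. For $A\subseteq b$ put
$\cP_b(A)=\{J\in\cP_b:J\cap b\subseteq A\}$ and $\alpha_b(A)=a(\cP_b(A))$. A
nonempty set $A\subsetneq b$ is {\it critical} if
$h(A)=\frac12\be_b^2\alpha_b(A)$. Put
\begin{equation}\label{bridge}
B_J=Y_J-\frac{a_J}{\Delta_b}\sum_{J'\in\cP_b}Y_{J'}\quad(J\in\cP_b),\qquad
B(A)=\sum_{J\in\cP_b(A)}B_J .
\end{equation}
From now on the constants of the cascade are
\[
C_b=\PP\big[B(A)<0\text{ for all critical }A\subsetneq b\big].
\]

Given $\be$, put $H=I\setminus F$ and
$\hat\alpha(A)=\alpha(A\cup F)-\alpha(F)$. A nonempty set $A\subseteq H$ is
{\it tight} if $h(A)=\frac12\be^2\hat\alpha(A)$. Let
\[
\kappa_\be=\PP\Big[\sum_{J\in\cP_{A\cup F}\setminus\cP_F}Y_J<0
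\text{ for all tight }A\Big]\ \ge\ 2^{-|\cP|}.
\]
By \eqref{hall} there are no tight sets, and $\kappa_\be=1$, unless $\be$ is one
of the $\be_j$. (For the REM at its critical temperature $\kappa_\be=1/2$, as in
\cite{BKL}.) Finally, for $\bu\in\N^\cF$ set
\[
Z_{N,\bu}=e^{-c_N}\sum_{\s:\,\s_F=\s(\bu)}e^{\be X_\s},\qquad
c_N=\be\sum_{b\in\cF}\mu_b+N\big[h(H)+\tfrac12\be^2\hat\alpha(H)\big].
\]

\begin{teor}[Main Theorem]\label{main}
For every model the following holds as $N\to\infty$.
\begin{itemize}
\item[a)] For every $L$, the family
$(\oX^b_{\s(\bu)};\,b\in\cB,\,\bu\in[L]^\cB)$ converges in law to
$(\xi^b_\bu)$, and
\[
\PP\big[q(\s(\bu),\s(\bv))=q(\bu,\bv)\text{ for all }\bu,\bv\in[L]^\cB\big]\to1.
\]
\item[b)] For every $\be>0$, $(Z_{N,\bu})$ converges in law in
$\ell^1(\N^\cF)$ to $(\kappa_\be W_\bu)$. In particular $e^{-c_N}Z_N(\be)$
converges in law to $\kappa_\be\sum_\bu W_\bu$, and the Gibbs weights
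$\big(\cG_{\be,N}(\s_F=\s(\bu))\big)_\bu$ converge in law in $\ell^1$ to
$(w_\bu)$.
\item[c)] For every $\be>0$ and $i\notin F$,
$\E\,\cG^{\otimes2}_{\be,N}(\s_i=\s_i')\to0$.
\end{itemize}
\end{teor}

\begin{cor}\label{extremal}
For every model, the extremal process
$\sum_{\s\in\Sigma_N}\delta_{X_\s-\sum_b\mu_b}$ converges in law to
$\sum_{\bu\in\N^\cB}\delta_{\sum_b\xi^b_\bu}$. The maximal energy is
$N\sum_b\be_b\Delta_b-\sum_b(2\be_b)^{-1}\log N$, up to a tight random variable.
\end{cor}

The logarithmic correction has one term per block. It therefore differs from
that of the GREM on the chain $(A_j)$ as soon as some level has two blocks.

To compare with the Parisi picture we forget the labels. Let $S\subseteq F$ be a
nonempty union of blocks. List the configurations on $S$ in decreasing order of
their marginal Gibbs weights. Let $g^S_N$ be the sequence of these weights,
completed by zeros, and let $q^S_N$ be the array of overlaps of the listed
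configurations. Define $g^S$ and $q^S$ in the same way from the cascade: lump
together the labels with $q(\bu,\bv)\supseteq S$, and intersect the overlaps with
$S$. Weights will converge in $\ell^1$, and arrays in the product topology.

\begin{teor}[Parisi picture along chains]\label{chains}
In any model, let $b_1\prec\dots\prec b_r$ be frozen blocks and
$S=b_1\cup\dots\cup b_r$. Then $(g_N^S,q_N^S)$ converges in law to $(g^S,q^S)$.
The sequence $g^S$ has law $\PD(x_{b_r})$ and is independent of $q^S$. With
$t_l=\log(x_{b_r}/x_{b_l})$, the array $q^S$ is distributed as
\[
\Big(\bigcup\{b_l:\ k\text{ and }k'\text{ lie in one class of }\psi_{t_l}\}
\Big)_{k,k'\in\N}.
\]
\end{teor}

For an irreducible model and $\be>\be_m$, the choice $b_l=I_l$, $l\le m$, gives
the Main Theorem of \cite{BK2}. Indeed, the marked point process used there is a
continuous function of $(g^S_N,q^S_N)$.

\begin{teor}[Poisson-Dirichlet law and independence]\label{PDthm}
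In any model, let $\be>\be_1$. Then $(g_N^F,q_N^F)$ converges in law to
$(g^F,q^F)$, and the following are equivalent:
\begin{itemize}
\item[i)] $\cF$ has a greatest element $b$;
\item[ii)] $g^F$ has law $\PD(x)$ for some $x\in(0,1)$;
\item[iii)] $g^F$ and $q^F$ are independent.
\end{itemize}
In this case $x=x_b$.
\end{teor}

\subsection{Outline of the proof of the Main Theorem}

The first step treats one block $b$ in finitely many {\it environments}
$\rho\in\Sigma_{N,\partial b}$. Two environments may share most of their spins,
and the fields $X^b_{\rho,\cdot}$ are then strongly correlated. Their extremes
are nevertheless asymptotically independent.

\begin{prop}\label{oneblock}
Fix $b\in\cB$ and $k,L\in\N$. Let $\rho^1,\dots,\rho^k$ be distinct elements of
$\Sigma_{N,\partial b}$. For each $l\le k$, let $s^{l,1},s^{l,2},\dots$ list
$\Sigma_{N,b}$ in decreasing order of $\oX^b_{\rho^l,s}$. Then, as $N\to\infty$
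and uniformly in the choice of the $\rho^l$:
\begin{itemize}
\item[a)] the vector $(\oX^b_{\rho^l,s^{l,u}})_{l\le k,\,u\le L}$ converges in
law to the $L$ largest points of $k$ independent PPP with density
$C_b\be_be^{-\be_bx}$;
\item[b)] with probability tending to one, any two of the $kL$ configurations
$s^{l,u}$ differ at every site of $b$.
\end{itemize}
\end{prop}

Section \ref{sec:energy} proves this, and deduces Theorem \ref{main} a) by
induction over the blocks. Section \ref{sec:gibbs} shows that large labels carry
little weight. For this we use fractional moments with exponents depending on
the level, a method which allows several blocks to freeze at the same
temperature. The same section gives a law of large numbers for the sites which
are not frozen. The pieces are assembled in Section \ref{sec:main}, and Section
\ref{sec:structure} analyses the limit.

\section{The energy levels}\label{sec:energy}

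\subsection{Properties of the blocks}

\begin{lem}\label{blocks}
Let $b$ be a block.
\begin{itemize}
\item[a)] $h(A)\ge\frac12\be_b^2\alpha_b(A)$ for $A\subseteq b$, with equality
for $A=b$.
\item[b)] Every site of $b$ lies in a bond of $\cP_b$. If $\cD$ is a down-set and
$D=\bigcup_{c\in\cD}c$, then $D$ is closed and $\cP_D=\bigcup_{c\in\cD}\cP_c$.
\item[c)] $C_b>0$.
\end{itemize}
\end{lem}

\begin{proof}
a) If $b$ has level $j$, then $\alpha_b(A)=\alpha_j(A)$, so the inequality is
\eqref{hall}. The nonnegative numbers $h(c)-\frac12\be_j^2\Delta_c$, for the
blocks $c$ of level $j$, add up to $h(I_j)-\frac12\be_j^2\alpha_j(I_j)=0$. So each
of them vanishes.

b) If $i\in b$ were in no bond of $\cP_b$, the set $b\setminus\{i\}$ would violate
a). The rest follows because each bond of $\cP_c$ meets $c$ and is contained in
the union of $c$ and its parents.

c) The law of $(B_J)_{J\in\cP_b}$ has full support in the hyperplane
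$\{\sum_Jy_J=0\}$. It is thus enough to find one vector in this hyperplane with
$\sum_{J\in\cP_b(A)}y_J<0$ for all critical $A$. Let $n_i\ge1$ be the number of
bonds of $\cP_b$ containing $i\in b$, and put
\[
y_J=\sum_{i\in J\cap b}\frac{h(\{i\})}{n_i}-\tfrac12\be_b^2a_J .
\]
Then $\sum_Jy_J=0$ by a). If $A$ is critical, some bond of $\cP_b$ meets both $A$
and $b\setminus A$, since $b$ is connected. This bond is not in $\cP_b(A)$, so
$\sum_{J\in\cP_b(A)}y_J<h(A)-\frac12\be_b^2\alpha_b(A)=0$.
\end{proof}

We record two estimates. Put $r_b=\be_b\Delta_bN-\mu_b=O(\log N)$. Since
$h(b)=\frac12\be_b^2\Delta_b$, expanding the square in the gaussian density gives
\begin{equation}\label{density}
|\Sigma_{N,b}|\;\PP\big[\oX^b_\s\in dx\big]
=\chi_N\,\be_b\,e^{-\be_bx}\,e^{-(x-r_b)^2/(2\Delta_bN)}\,dx,
\end{equation}
where $\chi_N=|\Sigma_{N,b}|e^{-h(b)N}\to1$. Next, if $G$ is a centered gaussian
of variance $vN$, the exponential Chebyshev inequality gives, for $\theta>0$ and
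$t\in\R$,
\begin{equation}\label{cheb}
\PP[G-\theta vN\ge t]\le\exp\big(-\tfrac12\theta^2vN-\theta t\big).
\end{equation}

\subsection{Proof of Proposition \ref{oneblock}}

We let the $\rho^l$ depend on $N$ in an arbitrary way, which gives the
uniformity. Write $\theta=\be_b$, $\Delta=\Delta_b$ and $r=r_b$, and fix $R>0$. An
{\it index} is a pair $(l,s)\in[k]\times\Sigma_{N,b}$. For a given index, let
$X_J$, $J\in\cP_b$, be the bond energies of $(\rho^l,s)$, and let $\oX$ be its
centered block energy. Define $B_J$ and $B(A)$ by \eqref{bridge}, with
$X_J/\sqrt N$ in place of $Y_J$. The vector $(B_J)$ is uncorrelated with $\oX$,
hence independent of it, and its law does not depend on $N$. For
$\cQ\subseteq\cP_b$ we have
\begin{equation}\label{VQ}
V(\cQ):=\sum_{J\in\cQ}(X_J-\theta a_JN)
=\sqrt N\sum_{J\in\cQ}B_J+\frac{a(\cQ)}{\Delta}\,(\oX-r).
\end{equation}
Call the index {\it visible} if $|\oX|\le R$. Call it {\it regular} if
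$|B_J|\le N^{1/4}$ for all $J$ and $B(A)\le-N^{-1/4}$ for all critical $A$. For
critical $A$ we have $0<\alpha_b(A)<\Delta$, so $B(A)$ is nondegenerate. The
probability of being regular therefore tends to $C_b$.

\medskip\noindent
{\bf Step 1: with probability tending to one, every visible index is regular.}
By \eqref{density}, the expected number of visible indices is bounded. By
independence, the expected number of visible indices with $|B_J|>N^{1/4}$ for
some $J$, or with $|B(A)|<N^{-1/4}$ for some critical $A$, tends to zero.

There remain the visible indices with $B(A)\ge N^{-1/4}$ for a critical $A$. By
\eqref{VQ} they satisfy $V(\cP_b(A))\ge\frac12N^{1/4}$ for large $N$. This
variable depends only on $(l,s_A)$. By \eqref{cheb} and criticality, such an
index exists with probability at most
\[
k\,|\Sigma_{N,A}|\,e^{-h(A)N-\theta N^{1/4}/2}\to0 .
\]

\medskip\noindent
{\bf Step 2: pairs.} Call $(l,s)$ and $(l',s')$ {\it neighbours} if $s$ and $s'$
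agree at some site. We claim that the expected number of pairs of distinct
neighbours which are both visible and regular tends to zero.

For such a pair, let $A\ne\emptyset$ be the set of sites where $s$ and $s'$ agree.
Let $\cQ\subseteq\cP_b(A)$ be the set of bonds of $\cP_b$ on which $(\rho^l,s)$
and $(\rho^{l'},s')$ agree. There are finitely many choices of $(A,\cQ)$, and
$O(e^{(2h(b)-h(A))N})$ pairs for each choice.

The distinct gaussian variables used by the two indices have total variance
$vN$, with $v=2\Delta-a(\cQ)$. Their sum, minus $\theta vN$, equals
$(\oX-r)+(\oX'-r)-V(\cQ)$, where $\oX'$ belongs to the second index. Let $t$ be a
deterministic upper bound for $V(\cQ)$ on visible regular indices. By
\eqref{cheb}, both indices are visible and regular with probability at most
\[
\exp\Big(-2h(b)N+\tfrac12\theta^2a(\cQ)N+2\theta(R+r)+\theta t\Big).
\]
As $e^{2\theta r}=O(N)$, the contribution of $(A,\cQ)$ is at most
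\begin{equation}\label{pair}
O(N)\,\exp\Big(-\big[h(A)-\tfrac12\theta^2a(\cQ)\big]N+\theta t\Big).
\end{equation}
The square bracket is nonnegative by Lemma \ref{blocks} a). If it is positive,
\eqref{VQ} allows $t=O(N^{3/4})$, and \eqref{pair} tends to zero.

If the bracket vanishes, then $\cQ=\cP_b(A)$, and either $A=b$ or $A$ is critical.
In the first case $s=s'$ and $\cQ=\cP_b$. The bonds of $\cP_b$ cover $\partial b$,
so $\rho^l=\rho^{l'}$ and the two indices coincide, which was excluded. In the
second case \eqref{VQ} allows $t=-N^{1/4}+O(\log N)$, and again \eqref{pair} tends
to zero.

\medskip\noindent
{\bf Step 3: Poisson approximation.} We use the Chen-Stein bound
\cite[Theorem 1]{AGG} in the following form. Suppose that each indicator $1_e$ in
a finite family is independent of the indicators outside a neighbourhood
$\mathcal N_e\ni e$. Then the total variation distance between $\sum_e1_e$ and the
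Poisson law with the same mean is at most
\begin{equation}\label{CS}
2\sum_e\sum_{e'\in\mathcal N_e}\E[1_e]\,\E[1_{e'}]
+2\sum_e\sum_{e'\in\mathcal N_e\setminus\{e\}}\E[1_e1_{e'}].
\end{equation}

Let $E_1,\dots,E_k\subseteq[-R,R]$ be finite unions of intervals. Let $1_{(l,s)}$
indicate that $(l,s)$ is regular and has $\oX\in E_l$. Every bond of $\cP_b$ meets
$b$, so an index shares no gaussian variable with the indices which are not its
neighbours. Each indicator has mean $O(1/|\Sigma_{N,b}|)$, and each index has
$o(|\Sigma_{N,b}|)$ neighbours. Hence the first sum in \eqref{CS} tends to zero.
So does the second, by Step 2. By \eqref{density} and independence, the mean of
$\sum_e1_e$ tends to $\sum_l\int_{E_l}C_b\theta e^{-\theta x}dx$.

Convergence of the means and of the void probabilities on such sets implies
convergence in law to a simple point process (Kallenberg's criterion,
\cite[Proposition 3.22]{Re}). Together with Step 1, this shows that the $k$
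processes of visible energies converge to independent PPP on $[-R,R]$ with the
stated density. By Steps 1 and 2, with probability tending to one no two distinct
visible indices are neighbours.

Finally, by \eqref{density} some energy exceeds $R$ with probability
$O(e^{-\theta R})$. Since $C_b>0$, each limiting process has at least $L$ points
in $[-R,R]$ with probability tending to one as $R\to\infty$. Letting $N\to\infty$
and then $R\to\infty$ proves both claims. \hfill$\square$

\subsection{Proof of Theorem \ref{main} a)}

Add the blocks one at a time, in order of nondecreasing level. Suppose the claim
holds for the down-set $\cD$ of blocks added so far, and let $b$ be the next
block. Condition on the disorder of the blocks in $\cD$, and work on the event
that the labels in $[L]^\cD$ have the asserted overlaps.

On this event the environments $\s(\bp)_{\partial b}$, $\bp\in[L]^{\prec b}$, are
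distinct. Indeed, if $\bp\ne\bp'$, then $\bp_{\preceq c}\ne\bp'_{\preceq c}$ for
some parent $c$ of $b$. So $\s(\bp)$ and $\s(\bp')$ differ at every site of $c$,
and one of these sites is in $\partial b$.

The disorder of $b$ is independent of the conditioning, so Proposition
\ref{oneblock} applies to these environments. By its part a) and the uniformity,
the new energies converge to the $\xi^b_{\bp,u}$, jointly with and independently of
the old ones. If $\bu_{\preceq b}=\bv_{\preceq b}$, then $\s(\bu)_b=\s(\bv)_b$ by
construction. For all other $\bu,\bv\in[L]^{\cD\cup\{b\}}$, part b) shows that the
two configurations differ at every site of $b$, with probability tending to one.
This is the claim for $\cD\cup\{b\}$. \hfill$\square$

\section{The Gibbs measure}\label{sec:gibbs}

In this section $\be_m<\be\le\be_{m+1}$, so that $F=A_m$. For $\bu\in\N^\cF$ put
\[
W_{N,\bu}=\exp\Big(\be\sum_{b\in\cF}\oX^b_{\s(\bu)}\Big).
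\]

\begin{lem}\label{local}
Let $m\ge1$ and $0<p<\be_1/\be$. Then
\[
\sup_N\E\Big(\sum_\bu W_{N,\bu}\Big)^p<\infty,\qquad
\lim_{L\to\infty}\sup_N\E\Big(\sum_{\bu\notin[L]^\cF}W_{N,\bu}\Big)^p=0 .
\]
Moreover $\sum_\bu W_\bu<\infty$ almost surely.
\end{lem}

\begin{proof}
Consider first one block $b$ in a fixed environment. Let
$y_1>y_2>\cdots$ be its centered energies, and put
$T_b(\theta,L)=\sum_{k>L}e^{\theta y_k}$. The law of this sum does not depend on
the environment. For $0<\theta<\be_b<\theta'$, subadditivity of
$t\mapsto t^{\theta/\theta'}$ gives
\[
T_b(\theta',0)^{\theta/\theta'}\le1+\sum_{y_k\le0}e^{\theta'y_k}
+\sum_{y_k>0}e^{\theta y_k}.
\]
By \eqref{density}, the expectation of the right side is bounded in $N$. Now pick
$\theta''\in(\be_b,\theta')$. As $e^{\theta''y_k}\le T_b(\theta'',0)/k$, we have
\[
T_b(\theta',L)^{\theta/\theta'}\le
\Big(\sum_{k>L}k^{-\theta'/\theta''}\Big)^{\theta/\theta'}
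T_b(\theta'',0)^{\theta/\theta''}.
\]
So $\sup_N\E\,T_b(\theta',L)^{\theta/\theta'}$ is finite for all $L\ge0$, and tends
to zero as $L\to\infty$.

Choose $\theta_1=p\be$, $\theta_j\in(\be_{j-1},\be_j)$ for $2\le j\le m$, and
$\theta_{m+1}=\be$. For a block $b$ of level $j\le m$ put
\[
\epsilon_b(L)=\sup_N\E\,T_b(\theta_{j+1},L)^{\theta_j/\theta_{j+1}}.
\]
Fix integers $L_b\ge0$. Let $S_0=1$ and
\[
S_j(\theta)=\sum_\bu\ \prod_{b\subseteq A_j}
e^{\theta\oX^b_{\s(\bu)}}\,1_{\{u_b>L_b\}},
\]
where $\bu$ runs over the admissible labels of the blocks of level at most $j$.

Condition on the disorder of the levels below $j$, and fix the labels of these
levels. Blocks of level $j$ use disjoint families of bonds, and their
environments lie in $A_{j-1}$. So the sum over the labels of level $j$ is a product
of independent factors, distributed as the $T_b(\theta,L_b)$, $b\subseteq I_j$.
Applying subadditivity to the sum over the lower labels, we get
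\[
\E\Big[S_j(\theta_{j+1})^{\theta_j/\theta_{j+1}}\,\Big|\,\text{levels below }j\Big]
\le S_{j-1}(\theta_j)\prod_{b\subseteq I_j}\epsilon_b(L_b).
\]
This needs no independence between different lower labels. Jensen's inequality
with the exponent $\theta_1/\theta_j\le1$ now gives
\[
\E\,S_j(\theta_{j+1})^{\theta_1/\theta_{j+1}}\le
\E\,S_{j-1}(\theta_j)^{\theta_1/\theta_j}
\prod_{b\subseteq I_j}\epsilon_b(L_b)^{\theta_1/\theta_j},
\]
and by iteration
\[
\E\,S_m(\be)^p\le\prod_{j\le m}\prod_{b\subseteq I_j}
\epsilon_b(L_b)^{\theta_1/\theta_j}.
\]
Taking all $L_b=0$ proves the first claim. For the second, take $L_b=L$ for one
block and $0$ for the others, and sum over the choice of that block. The first
claim, Theorem \ref{main} a) and Fatou's lemma give
$\E(\sum_\bu W_\bu)^p<\infty$.
\end{proof}

We turn to the sites of $H=I\setminus F$. For fixed $\tau\in\Sigma_{N,F}$ and
$s\in\Sigma_{N,H}$ put
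\[
z_s=\frac1{|\Sigma_{N,H}|}\exp\Big(\be\sum_{J\notin\cP_F}X^J_{(\tau,s)_J}
-\tfrac12\be^2\hat\alpha(H)N\Big),\qquad U_N(\tau)=\sum_sz_s .
\]
The law of $(z_s)$ does not depend on $\tau$, and $\E\,U_N(\tau)=1$. If
$H=\emptyset$, then $U_N(\tau)=1$.

\begin{lem}\label{hot}
In probability, $U_N(\tau)\to\kappa_\be$ and
$\sum_{s,s':\,q(s,s')\ne\emptyset}z_sz_{s'}\to0$.
\end{lem}

\begin{proof}
For nonempty $A\subseteq H$ let
\[
V^A_s=\sum_{J\in\cP_{A\cup F}\setminus\cP_F}X^J_{(\tau,s)_J}-\be\hat\alpha(A)N ,
\]
which depends only on $s_A$. Put $t_A=-N^{1/4}$ if $A$ is tight, and
$t_A=N^{3/4}$ otherwise. Let $z_s'=z_s$ if $V_s^A\le t_A$ for all $A$, and
$z_s'=0$ otherwise. Write $U=U_N(\tau)$ and $U'=\sum_sz_s'$.

Under the probability measure with density $|\Sigma_{N,H}|z_s$, the variables
$(X^J_{(\tau,s)_J}-\be a_JN)/\sqrt N$, $J\notin\cP_F$, are distributed as the
$Y_J$. This has two consequences. First, $\E\,U'\to\kappa_\be$. Second, consider
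the $s$ with $|V^A_s|\le N^{1/4}$ for some tight $A$, or with $V_s^A>N^{3/4}$ for
some $A$. The expected sum of their $z_s$ tends to zero.

Any other $s$ with $z_s'\ne z_s$ has $V_s^A>N^{1/4}$ for some tight $A$. For each
tight $A$, by \eqref{cheb} such an $s$ exists with probability at most
$|\Sigma_{N,A}|e^{-h(A)N-\be N^{1/4}}\to0$. Hence $U-U'\to0$ in probability.

If $q(s,s')=\emptyset$, then $z'_s$ and $z'_{s'}$ are independent, since every
bond outside $\cP_F$ meets $H$. If $q(s,s')=A\ne\emptyset$, the common bonds are
those of $\cP_{A\cup F}\setminus\cP_F$. They contribute to $z_sz_{s'}$ the square
of $\exp(\be V_s^A+\frac12\be^2\hat\alpha(A)N)$, a variable of mean one. Bounding
one of these two factors by means of $V_s^A\le t_A$, we obtain
\[
\E[z_s'z_{s'}']\le|\Sigma_{N,H}|^{-2}
\exp\big(\tfrac12\be^2\hat\alpha(A)N+\be t_A\big).
\]
There are at most $|\Sigma_{N,H}|^2e^{-h(A)N}$ such pairs, so
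\[
\delta_N:=\E\sum_{q(s,s')\ne\emptyset}z_s'z_{s'}'\le
\sum_{\emptyset\ne A\subseteq H}
\exp\Big(-\big[h(A)-\tfrac12\be^2\hat\alpha(A)\big]N+\be t_A\Big).
\]
Since $\be\le\be_{m+1}$, the square bracket is nonnegative by \eqref{hall}. It
vanishes only for tight $A$, and then $t_A=-N^{1/4}$. Thus $\delta_N\to0$.

The first claim follows from $\operatorname{Var}U'\le\delta_N$. The second follows
because replacing $z'$ by $z$ increases the sum over pairs by at most $2U(U-U')$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Part a) was proved in Section \ref{sec:energy}.

\medskip\noindent
{\bf The frozen sites.} By Lemma \ref{blocks} b),
\[
Z_{N,\bu}=|\Sigma_{N,H}|\,e^{-h(H)N}\;W_{N,\bu}\;U_N(\s(\bu)).
\]
The family $(U_N(\tau))_\tau$ is independent of the disorder of the frozen blocks,
which determines $\s(\bu)$ and $W_{N,\bu}$. So part a) and Lemma \ref{hot} show
that $(Z_{N,\bu})_{\bu\in[L]^\cF}$ converges in law to
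$(\kappa_\be W_\bu)_{\bu\in[L]^\cF}$, for every $L$. If $\cF$ is empty, this is
all. Otherwise, Markov's inequality given the frozen disorder yields
\[
\PP\Big[\sum_{\bu\notin[L]^\cF}W_{N,\bu}U_N(\s(\bu))>\epsilon\Big]\le
\epsilon+\PP\Big[\sum_{\bu\notin[L]^\cF}W_{N,\bu}>\epsilon^2\Big].
\]
By Lemma \ref{local}, the last probability tends to zero as $L\to\infty$,
uniformly in $N$. As $(W_\bu)$ is summable, we get convergence in law in $\ell^1$.
The limit has positive total mass, so we may normalize. This proves b).

\medskip\noindent
{\bf The other sites.} Let $i\in H$ and write $\cG=\cG_{\be,N}$. By convexity,
\[
\cG^{\otimes2}(\s_i=\s_i')=\sum_t\cG(\s_i=t)^2\le
\sum_\bu\cG(\s_F=\s(\bu))\sum_t\cG\big(\s_i=t\,\big|\,\s_F=\s(\bu)\big)^2 .
\]
The inner sum is at most one. For fixed $\bu$ it tends to zero in probability, by
Lemma \ref{hot} and $\kappa_\be>0$. By b), the labels outside $[L]^\cF$ have small
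total weight when $L$ is large. This proves c). \hfill$\square$

\medskip\noindent
{\bf Proof of Corollary \ref{extremal}.} Take $\be>\be_K$ in part b). Then
$Z_{N,\bu}=\exp\be(X_{\s(\bu)}-\sum_b\mu_b)$. On nonnegative sequences in $\ell^1$,
the supremum is continuous, and so is the map
$(z_\bu)\mapsto\sum_{z_\bu>0}\delta_{\be^{-1}\log z_\bu}$ for the vague topology.
\hfill$\square$

\section{Proofs of Theorems \ref{ultra}, \ref{forks}, \ref{chains} and
\ref{PDthm}}\label{sec:structure}

We first transfer the questions to the cascade. By Theorem \ref{main}, the Gibbs
weights of the labels in $\N^\cF$ and the array $q(\s(\bu),\s(\bv))$ converge
jointly in law. By Skorokhod's theorem we may assume that they converge almost
surely. Given $\epsilon>0$, choose $L$ so that the labels outside $[L]^\cF$ have
mass at most $\epsilon$, in the limit and for all large $N$. On $[L]^\cF$ the
overlaps eventually equal those of the labels, so the lumping which defines
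$g_N^S$ agrees there with the one which defines $g^S$. Hence $g^S_N\to g^S$ in
$\ell^1$. If the entries of $g^S$ are distinct, also $q_N^S\to q^S$.

The entries are almost surely distinct in the two cases that we need. For $S=F$
this holds because finitely many distinct variables $\xi^b_{\bp,k}$ have a joint
density. For the sets $S$ of Theorem \ref{chains} it holds because $g^S$ will be
shown to be Poisson-Dirichlet.

The same truncation, with Theorem \ref{main} c), applies to finitely many
independent samples from $\cG_{\be,N}$. The law of their mutual overlaps, averaged
over the disorder, converges to that for independent samples from $(w_\bu)$.

\subsection{Proof of Theorem \ref{ultra}}

The limit exists by the preceding remark. If $\cF$ is totally ordered, the possible
overlaps of labels are nested. Then
$q(\bu^2,\bu^3)\supseteq q(\bu^1,\bu^2)\cap q(\bu^1,\bu^3)$ shows that
$q(\bu^2,\bu^3)$ contains one of the other two overlaps. This gives the ultrametric
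inequality.

Now let $b,c\in\cF$ be incomparable. Let $\cD$ be the down-set of all blocks
strictly below $b$ or $c$, and let $D$ be its union. Define labels
$\bu^1,\bu^2,\bu^3$ as follows. All three equal $1$ on $\cD$. Their values on
$(b,c)$ are $(1,1)$, $(1,2)$ and $(2,1)$, respectively. On the remaining blocks,
$\bu^k$ equals $k$. Then
\[
q(\bu^1,\bu^2)=D\cup b,\qquad q(\bu^1,\bu^3)=D\cup c,\qquad q(\bu^2,\bu^3)=D .
\]
By Lemma \ref{blocks} b), $\alpha(D\cup b)=\alpha(D)+\Delta_b$ and
$\alpha(D\cup c)=\alpha(D)+\Delta_c$. So these overlaps violate the inequality.
They are sampled with probability at least $\E[w_{\bu^1}w_{\bu^2}w_{\bu^3}]>0$.
\hfill$\square$

\subsection{Proof of Theorem \ref{chains}}

Only frozen blocks occur in this subsection. Put $\eta^b=e^{\be\xi^b}$. Let
$\zeta^b$ be the collection of all Poisson processes attached to blocks
$c\not\succeq b$. For $(\bp,k)\in\N^{\prec b}\times\N$, let $\omega^b_{\bp,k}$ be the
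collection of the processes $\xi^c_{\bp',\cdot}$ with $c\succ b$ and
$\bp'_{\preceq b}=(\bp,k)$, indexed by $c$ and by the remaining coordinates of
$\bp'$. Then $\zeta^b$, $\xi^b$ and all the $\omega^b_{\bp,k}$ are independent, and
the $\omega^b_{\bp,k}$ are identically distributed.

Let $\cD$ be a down-set containing $b$. Split its labels as $\bu=(\bp,k,\bv)$, with
$\bp=\bu_{\prec b}$ and $k=u_b$. We say that a positive random family
$(V_\bu)_{\bu\in\N^\cD}$ {\it has exponent $y$ at $b$} if
\begin{equation}\label{exponent}
V_{\bp,k,\bv}=(\eta^b_{\bp,k})^y\,f_{\bp,\bv}(\zeta^b,\omega^b_{\bp,k})
\end{equation}
for measurable functions $f_{\bp,\bv}$ which do not depend on $k$. The family
$(W_\bu)$ has exponent $1$ at every frozen block. The property is preserved if we
sum over the coordinates outside a smaller down-set containing $b$.

\begin{lem}\label{peel}
Let $(V_{\bp,k})$, indexed by $\N^{\preceq c}$, be positive and almost surely
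summable, with exponent $y>x_c$ at $c$. Put $z=x_c/y$ and
\[
\lambda_\bp=\E\big[f_\bp(\zeta^c,\omega^c_{\bp,1})^z\,\big|\,\zeta^c\big].
\]
\begin{itemize}
\item[a)] $\sum_\bp\lambda_\bp<\infty$ almost surely. Given $\zeta^c$, the decreasing
normalized rearrangement of $V$ has law $\PD(z)$. Independently of it, the
coordinates $\bp$ of the successive terms are i.i.d., with law proportional to
$\lambda$.
\item[b)] If $V$ also has exponent $y$ at some $b\prec c$, then $\lambda$ has
exponent $x_c$ at $b$.
\end{itemize}
\end{lem}

\begin{proof}
a) For each $\bp$, the points $(\eta^c_{\bp,k})^y$ form a PPP with density
$C_czt^{-z-1}$. Given $\zeta^c$, they are multiplied by i.i.d.\ factors, and
different $\bp$ are independent. By the marking and mapping theorems, the pairs
$(V_{\bp,k},\bp)$ form a PPP which gives $(t,\infty)\times\{\bp\}$ the mean
$C_c\lambda_\bp t^{-z}$. Only finitely many terms exceed $1$, so
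$\sum_\bp\lambda_\bp<\infty$. The intensity is a product measure, which gives the
remaining assertions.

b) We have
$\lambda_\bp=\E[V_{\bp,1}^z(\eta^c_{\bp,1})^{-x_c}\,|\,\zeta^c]$. Split
$\bp=(\bp',k',\bv)$ relative to $b$. The factor $\eta^c_{\bp,1}$ is a function of
$\omega^b_{\bp',k'}$, determined by $\bv$. So the expression inside the expectation
has the form \eqref{exponent} at $b$, with exponent $yz=x_c$. The conditional
expectation integrates out those coordinates of $\omega^b_{\bp',k'}$ which belong to
blocks $\succeq c$. It leaves $\eta^b$, $\zeta^b$ and the other coordinates
untouched, and so preserves this form.
\end{proof}

Put $x_{b_{r+1}}=1$. Let $V^r$ be the family obtained by summing $W$ over the
coordinates which are not $\preceq b_r$. It has exponent $1$ at $b_1,\dots,b_r$, and
its decreasing normalized rearrangement is $g^S$.

Suppose that $V^l$ is positive and summable, is indexed by $\N^{\preceq b_l}$, and has
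exponent $x_{b_{l+1}}$ at $b_1,\dots,b_l$. Apply Lemma \ref{peel} with $c=b_l$. If
$l\ge2$, let $V^{l-1}$ be the sum of the resulting $\lambda$ over the coordinates
which are not $\preceq b_{l-1}$. Then $V^{l-1}$ has the same properties with $l-1$ in
place of $l$, and it is $\zeta^{b_l}$-measurable.

Let $P^l$ be the decreasing normalized rearrangement of $V^l$. For $l\ge2$, let
$\phi_l:\N\to\N$ send the rank of a label in $V^l$ to the rank of its restriction in
$V^{l-1}$. All $P^{l'}$ and $\phi_{l'}$ with $l'<l$ are $\zeta^{b_l}$-measurable. By
Lemma \ref{peel} a), given these, $P^l$ has law $\PD(x_{b_l}/x_{b_{l+1}})$, and
$\phi_l(1),\phi_l(2),\dots$ are i.i.d.\ with law $P^{l-1}$ and independent of $P^l$.

It follows that $P^r=g^S$ and the pairs $(P^{l},\phi_{l+1})$, $l<r$, are all
independent. The atoms of ranks $k$ and $k'$ agree on $b_l$ exactly when
$\phi_{l+1}\circ\dots\circ\phi_r$ takes the same value at $k$ and $k'$. So the
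partition for $b_r$ consists of singletons, and the partition for $b_l$ arises from
that for $b_{l+1}$ by colouring with an independent vector of law
\[
\PD(x_{b_l}/x_{b_{l+1}})=\PD\big(e^{-(t_l-t_{l+1})}\big).
\]
These are the transitions of the coalescent. \hfill$\square$

\subsection{Proof of Theorem \ref{PDthm}}

Suppose that $b$ is the greatest element of $\cF$. Apply Lemma \ref{peel} a) to $W$,
with $c=b$ and $y=1$. It shows that $g^F$ has law $\PD(x_b)$ and is independent of the
coordinates $\bu_{\prec b}$ of the ranked labels. These coordinates determine the
overlaps of distinct labels. So i) implies ii) and iii).

From now on suppose that $\cF$ has no greatest element. Choose $b\in\cF$ with $\be_b$
as large as possible. Then $b$ is maximal, and there is another maximal block $c$.

\medskip\noindent
{\bf The weights are not Poisson-Dirichlet.} By Theorem \ref{chains}, $g^b$ has law
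$\PD(x_b)$. Each of its atoms splits into several atoms of $g^F$, so
\[
\E\sum_k(g^F_k)^2<\E\sum_k(g_k^b)^2=1-x_b .
\]
If $g^F$ had law $\PD(x)$, this would force $x>x_b$. The inverse temperature
$x\be\in(\be_b,\be)$ then has the same frozen blocks as $\be$. Lemma \ref{local}, applied
at $x\be$, gives $\sum_\bu W_\bu^x<\infty$ almost surely. This contradicts
$\sum_k(g^F_k)^x=\infty$.

\medskip\noindent
{\bf Weights and overlaps are dependent.} Almost surely, the variables $\xi^e_{\bp,k}$
satisfy no nontrivial linear relation with integer coefficients. Therefore
\begin{equation}\label{relation}
W_{\bu^1}W_{\bu^2}=W_{\bu^3}W_{\bu^4}
\end{equation}
holds if and only if every frozen block $e$ is contained in
$q(\bu^1,\bu^3)\cap q(\bu^2,\bu^4)$ or in $q(\bu^1,\bu^4)\cap q(\bu^2,\bu^3)$. For four
distinct ranks $k_1,\dots,k_4$, consider the event
\[
E=\{g^F_{k_1}g^F_{k_2}=g^F_{k_3}g^F_{k_4}\}.
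\]
Up to a null set, $E$ is determined by $q^F$ as well as by $g^F$. It is thus enough to
find ranks with $0<\PP[E]<1$.

Take the four labels with $(u_b,u_c)=(1,1),(2,2),(1,2),(2,1)$ and all other coordinates
equal to $1$. As $b$ and $c$ are maximal, they satisfy \eqref{relation}. There are
countably many quadruples of ranks, so $\PP[E]>0$ for one of them. Fix it, and put
$L=\max_ik_i$.

Condition on all the Poisson processes except $\xi^b_{\mathbf 1,\cdot}$, where
$\mathbf 1=(1,\dots,1)\in\N^{\prec b}$. Since $b$ is maximal, the labels with
$\bu_{\prec b}=\mathbf 1$ have weights $\exp(\be\xi^b_{\mathbf 1,k})M_\bv$, where $\bv$
denotes the coordinates which are not $\preceq b$. Here $(M_\bv)$ is fixed by the
conditioning, is summable and has distinct terms. Let $M>M'$ be its two largest terms.
The weights of all other labels are also fixed by the conditioning, and are bounded by
some $M''<\infty$.

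Choose $t$ and $\epsilon>0$ with $e^{\be t}M>M''$ and $M>e^{\be\epsilon}M'$. With
positive conditional probability, the $L$ largest points of $\xi^b_{\mathbf 1,\cdot}$ lie
in $[t,t+\epsilon]$. The $L$ largest weights are then
$\exp(\be\xi^b_{\mathbf 1,k})M$, $k\le L$. No two of their labels agree on $b$, so $E$
fails. Hence $\PP[E]<1$. \hfill$\square$

\begin{rem}
Lemma \ref{peel} also gives explicit overlap laws. In the model E2 with all blocks
frozen, write $x_i=x_{\{i\}}$. Applying the lemma at $\{3\}$, we find that the normalized
$\lambda$ is the product of independent $\PD(x_1/x_3)$ and $\PD(x_2/x_3)$ vectors. The
overlap of two samples therefore equals $\{1\}$ with limiting probability
$(x_3-x_1)x_2/x_3$, and $\{2\}$ with limiting probability $(x_3-x_2)x_1/x_3$.
\end{rem}

\subsection{Proof of Theorem \ref{forks}}

We need a way to recognize the chain of a model.

\begin{lem}\label{recognize}
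Let $\emptyset=A_0\subsetneq\dots\subsetneq A_K=I$ and $0<\be_1<\dots<\be_K$ be any
sequences such that \eqref{hall} holds for $A\subseteq I_j=A_j\setminus A_{j-1}$, with
equality for $A=I_j$. Then, for $\be_m<\be<\be_{m+1}$, the set $A_m$ is the unique
minimizer of $\varphi_\be(A)=h(A)-\frac12\be^2\alpha(A)$. In particular, these sequences
are the chain and the critical values of the model.
\end{lem}

\begin{proof}
Sorting the bonds by level gives
\[
\alpha(A)\le\sum_j\alpha_j(A\cap I_j)\le\sum_j2\be_j^{-2}h(A\cap I_j),
\]
with equality throughout for $A=A_m$. So
$\varphi_\be(A)\ge\sum_j(1-\be^2/\be_j^2)\,h(A\cap I_j)$, with equality for $A=A_m$. The
right side has the unique minimizer $A_m$. The chain and the critical values of the model
also satisfy the hypothesis, and $\varphi_\be$ depends only on the model. This gives the
last assertion.
\end{proof}

a) Take one site for each element $b$ of the given order, with any $\gamma_b>0$. Take the
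bonds $J_b=\{c:c\preceq b\}$, with $a_{J_b}=2h(\{b\})/\be_b^2$. Group the sites into levels
by the value of $\be_b$. Then $J_b$ has the same level as $b$, and meets that level only in
$b$. So \eqref{hall} is an equality for every $A\subseteq I_j$, and Lemma \ref{recognize}
applies. The blocks are the single sites, and $\partial\{b\}=\{c:c\prec b\}$.

\medskip
b) Suppose that for some parameters there are incomparable blocks $b$ and $c$. Let $D$ be
the union of all blocks strictly below $b$ or $c$. By Lemma \ref{blocks} b), the sets
$D\cup b$ and $D\cup c$ form a fork. So without a fork $\cB$ is always totally ordered, and
Theorem \ref{ultra} applies.

Conversely, let $U,V$ be a fork and $D=U\cap V$. Let $(A_j)$ be the sequence
$\emptyset\subseteq D\subset U\subset U\cup V\subseteq I$, with repetitions deleted. Define
levels with respect to this sequence, choose any $a_J>0$, and define $\gamma_i$ for
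$i\in I_j$ by
\[
h(\{i\})=\frac{j^2}{2}\sum_{J\ni i,\ J\text{ of level }j}\frac{a_J}{|J\cap I_j|}.
\]
This is positive because $A_j$ is closed. The hypothesis of Lemma \ref{recognize} holds with
$\be_j=j$. Hence each $A_j$ is the unique minimizer of some $\varphi_\be$. This remains true
under small changes of $(a,\gamma)$ and $\be$. By Lemma \ref{recognize} again, for all
parameters in an open set the chain of the model contains $D$, $U$ and $U\cup V$.

For such parameters, the blocks inside $D$ form a down-set, and so do the blocks inside $U$.
The set $V\setminus U$ is also a union of blocks. If $b$ is one of them, every bond of $\cP_b$
lies in $U\cup V$ but not in $U$. By the definition of a fork, it lies in $V$. So the blocks
inside $V$ form a down-set as well. Neither of the down-sets given by $U$ and $V$ contains the
other, so $\cB$ is not totally ordered. Theorem \ref{ultra} completes the proof.
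\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AK} L.-P. Arguin and N. Kistler, {\it Small perturbations of a spin glass system},
arXiv:0902.0294 (2009).

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon, {\it Two moments suffice for Poisson
approximations: the Chen-Stein method}, Ann. Probab. 17 (1989), 9--25.

\bibitem{BK1} E. Bolthausen and N. Kistler, {\it On a nonhierarchical version of the
generalized random energy model}, Ann. Appl. Probab. 16 (2006), 1--14.

\bibitem{BK2} E. Bolthausen and N. Kistler, {\it On a nonhierarchical version of the
generalized random energy model, II: Ultrametricity}, Stochastic Process. Appl. 119 (2009),
2357--2386. We refer to the version arXiv:0802.3436.

\bibitem{BS} E. Bolthausen and A.-S. Sznitman, {\it On Ruelle's probability cascades and an
abstract cavity method}, Comm. Math. Phys. 197 (1998), 247--276.

\bibitem{BoKu} A. Bovier and I. Kurkova, {\it Derrida's generalised random energy models 1:
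models with finitely many hierarchies}, Ann. Inst. H. Poincar\'e Probab. Statist. 40 (2004),
439--480.

\bibitem{BKL} A. Bovier, I. Kurkova and M. L\"owe, {\it Fluctuations of the free energy in the
REM and the $p$-spin SK models}, Ann. Probab. 30 (2002), 605--651.

\bibitem{De} B. Derrida, {\it A generalization of the random energy model which includes
correlations between energies}, J. Physique Lett. 46 (1985), 401--407.

\bibitem{Gu} F. Guerra, {\it Broken replica symmetry bounds in the mean field spin glass
model}, Comm. Math. Phys. 233 (2003), 1--12.

\bibitem{JLSY} P. Jung, J. Lee, S. Staton and H. Yang, {\it A generalization of hierarchical
exchangeability on trees to directed acyclic graphs}, arXiv:1812.06282 (2018).

\bibitem{KS} N. Kistler and G. Sebastiani, {\it On a nonhierarchical generalization of the
Perceptron GREM}, arXiv:2106.07279 (2021).

\bibitem{MW} C. Manai and S. Warzel, {\it Generalized random energy models in a transversal
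magnetic field: free energy and phase diagrams}, arXiv:2007.03290 (2020).

\bibitem{MPV} M. M\'ezard, G. Parisi and M. A. Virasoro, {\it Spin Glass Theory and Beyond},
World Scientific, 1987.

\bibitem{Pa} D. Panchenko, {\it The Parisi ultrametricity conjecture}, Ann. of Math. 177 (2013),
383--393.

\bibitem{Pi} J. Pitman, {\it Coalescents with multiple collisions}, Ann. Probab. 27 (1999),
1870--1902.

\bibitem{Re} S. I. Resnick, {\it Extreme Values, Regular Variation, and Point Processes},
Springer, 1987.

\bibitem{Ru} D. Ruelle, {\it A mathematical reformulation of Derrida's REM and GREM}, Comm. Math.
Phys. 108 (1987), 225--239.

\bibitem{Ta} M. Talagrand, {\it The Parisi formula}, Ann. of Math. 163 (2006), 221--263.

\end{thebibliography}

\end{document}
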